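# The sharp constant in the Bangert–Katz systolic inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bangert and Katz proved that a closed oriented Riemannian $n$-manifold with first Betti number $b\ge1$ satisfies $\operatorname{confsys}_1\cdot\operatorname{sys}_{n-1}\le\gamma'_b\operatorname{vol}^{(n-1)/n}$, where $\gamma'_b$ is the Bergé–Martinet constant. We determine the best constant on every individual manifold of dimension $n\ge3$. It is the value of a finite-dimensional extremal problem depending only on $n$ and $b$. It is strictly smaller than $\gamma'_b$ exactly when $b>n$. We also determine the best constant for every pair of distinct complementary degrees. The method answers two questions of Bangert and Katz. It also shows that the optimal middle-dimensional stable systolic ratio of $\mathbb{HP}^2$ is $14$, as predicted by Bangert, Katz, Shnider and Weinberger.

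## 1. Introduction

### 1.1. Notation

Throughout, $X$ is a closed, connected, oriented smooth manifold of dimension $n\ge3$.

On $\Lambda^k=\Lambda^k(\mathbb R^n)^*$, write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the comass. The Hodge star preserves both, and they agree for $k=1$. Put
$$W=W_{n,k}=\max_{\varphi\ne0}|\varphi|^2/\|\varphi\|^2,$$
and call $\varphi$ *extremal* if $|\varphi|^2=W\|\varphi\|^2$.

All $L^p$ norms are taken with respect to probability measures. For a form $\omega$ on $(X,g)$, the number $\|\omega\|_p$ is the $L^p$ norm of its pointwise comass for the normalized volume measure. Set
$$s_k^p(g)=\min_{h}\ \sup\{\langle\omega,h\rangle:\ \omega\text{ a smooth closed }k\text{-form},\ \|\omega\|_p\le1\},$$
where $h$ runs over the nonzero elements of the integral lattice in $H_k(X;\mathbb R)$. The stable and conformal systoles are
$$\operatorname{stsys}_k=s_k^\infty,\qquad \operatorname{confsys}_k=\operatorname{vol}^{-k/n}s_k^{n/k}.$$
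Federer [Fe] proved that $\operatorname{sys}_{n-1}=\operatorname{stsys}_{n-1}$.

The constant $\gamma'_b$ is the maximum of $\lambda_1(L)\lambda_1(L^*)$ over Euclidean lattices of rank $b$, where $\lambda_1$ is the least length of a nonzero vector. Maximizers are called *dual-critical*. It is known that $\gamma'_b$ has linear growth in $b$; see [BK2, §3].

### 1.2. Previous results

The main theorem of [BK2], extending inequalities of Loewner and Hebda [He], is
$$\operatorname{confsys}_1(g)\operatorname{sys}_{n-1}(g)\le\gamma'_b\operatorname{vol}(g)^{(n-1)/n},\qquad b=b_1(X)\ge1. \tag{1}$$
Equality forces $X$ to fibre over $T^b$. Katz and Rudyak [KR] gave a nonorientable version with the same constant. To my knowledge, no smaller constant was known for any $n\ge3$ and any $b$. Bangert and Katz asked whether there is a better estimate in fixed dimension, and in particular whether $\operatorname{stsys}_1\operatorname{sys}_2/\operatorname{vol}$ is bounded over all orientable 3-manifolds [BK1, Question 2.4].

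In higher degree, the argument of [He, BK1], with the pointwise constant $W$ studied by Hebda and Katz [HK], gives
$$\operatorname{stsys}_k\operatorname{stsys}_{n-k}\le W\gamma'_{b_k}\operatorname{vol}.$$
Here $W_{n,1}=1$, $W_{n,2}=\lfloor n/2\rfloor$, $W_{7,3}=7$ and $W_{8,4}=14$ [HK]. The sharp systolic constants were left open in [BK1].

In the middle dimension, Brunnbauer [Br] showed that the best constant depends only on the intersection form. For $\mathbb{HP}^2$ and $\mathbb{CP}^4$ it was known to lie in $[6,14]$ and was expected to be $14$ [BKSW].

### 1.3. New results

Call a finite family $(a_i)$ in $\mathbb R^b$ *admissible* if $\max_i|a_i\cdot h|\ge1$ for all $h\in\mathbb Z^b\setminus\{0\}$. By Minkowski's theorem, an admissible family spans $\mathbb R^b$.

**Definition.** Let $\Gamma^{p,q}_{n,k}(b)$ be the supremum of the numbers $t>0$ for which there exist admissible families $(a_i)$, $(c_j)$ in $\mathbb R^b$, and $\Lambda^k$-valued random variables $u_i,v_j$ on a finite probability space, such that
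$$\|u_i\|_p\le1,\qquad\|v_j\|_q\le1,\qquad\mathbb E\langle u_i,v_j\rangle=t\,a_i\cdot c_j\quad\text{for all }i,j. \tag{2}$$
The norms are again $L^p$ and $L^q$ norms of the comass. Put $\beta(n,b)=\Gamma^{n,\infty}_{n,1}(b)$. In this case $u_i$ and $v_j$ are simply random vectors in $\mathbb R^n$.

Families of size less than $2^b$ and probability spaces with at most $4^b$ points suffice (Remark 3.1). So this is a finite-dimensional extremal problem, like the one defining $\gamma'_b$.

Let $K_d$ be the rank-$d$ Grothendieck constant. It is the least number such that, for every real matrix $(m_{ij})$, the maximum of $\sum m_{ij}\,x_i\cdot y_j$ over unit vectors in Hilbert space is at most $K_d$ times the maximum over unit vectors in $\mathbb R^d$. It is known [BOV, §1] that
$$K_1<1.783,\qquad K_3<1.281,\qquad K_d=1+O(1/d).$$

**Theorem A.** *If $b=b_1(X)\ge1$, then every metric on $X$ satisfies*
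$$\operatorname{confsys}_1(g)\operatorname{sys}_{n-1}(g)\le\beta(n,b)\operatorname{vol}(g)^{(n-1)/n},$$
*and this constant is best possible on every such $X$. Moreover:*

1. *If $b>n$, then $\beta(n,b)<\gamma'_b$. For example, $\beta(3,4)<1.41<\sqrt2=\gamma'_4$.*
2. *If $b\le n$, then $\beta(n,b)=\gamma'_b$.*
3. *In all cases $\beta(n,b)\ge\gamma'_b/K_n$.*

*The same statements hold for $\operatorname{stsys}_1\operatorname{sys}_{n-1}/\operatorname{vol}$, with the constant $\Gamma^{\infty,\infty}_{n,1}(b)$.*

Part 1 says more than that equality in (1) is unattained. Indeed, part 2 shows that for $b\le n$ the constant $\gamma'_b$ is sharp even on manifolds where equality is impossible. Part 3 answers [BK1, Question 2.4] negatively: every closed oriented 3-manifold with $b_1\ge1$ has a metric with $\operatorname{stsys}_1\operatorname{sys}_2\ge0.78\,\gamma'_{b_1}\operatorname{vol}$.

Apart from the numerical example, proved in §5, Theorem A is the case $k=1$ of the next theorem.

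**Theorem B.** *Let $1\le k<n/2$, $b=b_k(X)\ge1$ and $2<p,q\le\infty$. Write $\Gamma=\Gamma^{p,q}_{n,k}(b)$. Then*
$$\sup_g\frac{s_k^p(g)\,s_{n-k}^q(g)}{\operatorname{vol}(g)}=\Gamma. \tag{3}$$
*Let $d\ge1$ be the largest dimension of a linear subspace of $\Lambda^k$ consisting of extremal forms. Then*
$$W\gamma'_b/K_d\le\Gamma\le W\gamma'_b .$$
*Equality holds on the right if $b\le d$, and fails if $b>\binom nk$. If $k=1$, or if $k=2$ and $n$ is even, equality holds on the right exactly when $b\le d$.*

For $k=1$ we have $d=n$. For $k=2$ and $n$ even we have $d=\rho(n)-1$, where $\rho$ is the Hurwitz–Radon function. Taking $(p,q)=(n/k,\infty)$ gives the sharp analogue of (1) in degree $k$. For instance, the best constant is $\lfloor n/2\rfloor$ on $S^2\times S^{n-2}$ for $n\ge5$, and it is $7$ on $S^3\times S^4$.

The method also shows that, in degrees at least two, pointwise Wirtinger-type inequalities are the only constraints relating comass and volume.

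**Theorem C.** *Let $\alpha_i\in H^{k_i}(X;\mathbb Q)$, where $1\le i\le m$ and $2\le k_i\le n-1$. The infimum of the volumes of metrics in which every $\alpha_i$ has a representative of comass at most $1$ equals*
$$\max_P\ \langle P(\alpha_1,\dots,\alpha_m),[X]\rangle.$$
*Here $P$ ranges over the real graded-commutative polynomials, homogeneous of degree $n$ in variables of degrees $k_i$, such that $|P(\varphi_1,\dots,\varphi_m)|\le1$ whenever $\varphi_i\in\Lambda^{k_i}$ and $\|\varphi_i\|\le1$.*

**Corollary D.** *For $n=2k$, put $\operatorname{SR}(X)=\sup_g\operatorname{stsys}_k^2/\operatorname{vol}$.*

1. *If $b_k(X)=1$, then $\operatorname{SR}(X)=\max_{\|\varphi\|\le1}|\varphi\wedge\varphi|$. In particular, $\operatorname{SR}(\mathbb{HP}^2)=\operatorname{SR}(\mathbb{CP}^4)=14$.*
2. *$\operatorname{SR}(S^2\times S^2)=2$.*
3. *$\operatorname{SR}(\#_m(S^2\times S^2))\ge2\gamma'_m/K_3$.*

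In part 2 the value $1$ had been expected [Ku]. Part 3 shows that $\operatorname{stsys}_2^2/\operatorname{vol}$ is unbounded over orientable 4-manifolds, which answers [BK1, Question 2.5].

For $b>n$ I do not obtain a closed form for $\beta(n,b)$. Except for $(n,b)=(3,4)$, the gap below $\gamma'_b$ is proved by compactness and is not quantified.

**Sources of the method.** Pulling back metrics by maps to Eilenberg–Mac Lane spaces is a technique of Babenko [Ba], developed in [BKSW, Br]. Here we compare $X$ with a disjoint union of many flat tori carrying constant forms. These forms need not satisfy the linear relations that hold among the corresponding classes on $X$. Prescribing a distribution of pointwise data subject only to homological constraints is in the spirit of Burago and Ivanov [BI].

## 2. A realization theorem

Fix degrees $1\le k_i\le n-1$ for $1\le i\le m$, and free graded-commutative variables $x_i$ of these degrees. Let $\mathcal M$ be the monomial basis in degree $n$.

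For $I\in\mathcal M$ and a tuple $\varphi\in\prod_i\Lambda^{k_i}$, regard $I(\varphi)\in\Lambda^n$ as a real number. For a tuple $\alpha$ of cohomology classes, let $I(\alpha)$ be the value of the corresponding cup product on $[X]$.

Give each $x_i$ an integer weight $w_i\ge0$. Assume that:

- $w_i=0$ whenever $k_i=1$;
- for some $\ell\ge1$, every $I\in\mathcal M$ has total weight $0$ or $\ell$.

**Theorem 2.1.** *Let $\alpha_i\in H^{k_i}(X;\mathbb R)$ and $p_i\in[1,\infty]$. Let $\mu$ be a finitely supported positive measure on $\prod_i\Lambda^{k_i}$, of mass $|\mu|>0$. Suppose that $\|\varphi_i\|_{p_i}\le1$ with respect to $\mu/|\mu|$, and that*
$$\int I(\varphi)\,d\mu=\begin{cases}I(\alpha)&\text{if }I\text{ has weight }\ell,\\0&\text{if }I\text{ has weight }0.\end{cases} \tag{4}$$
*Let $\varepsilon>0$. Then there are rational classes $\alpha_i'$ as close as desired to $\alpha_i$, an integer $N\ge1$, a smooth metric $g$, and smooth closed forms $\omega_i\in N^{w_i}\alpha_i'$ such that*
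$$\operatorname{vol}(g)\le(1+\varepsilon)N^\ell|\mu|,\qquad\|\omega_i\|_{p_i}\le1+\varepsilon .$$
*If the $\alpha_i$ are rational, one can take $\alpha_i'=\alpha_i$.*

We need two lemmas. The first is a version of the classical argument of Hopf used in [Ba, Br].

**Lemma 2.2.** *Let $Y$ be a connected simplicial complex, and let $f:X\to Y$ be surjective on $\pi_1$. Suppose that $f_*[X]\in H_n(Y;\mathbb Z)$ is represented by a sum $\sigma_1+\dots+\sigma_R$ of oriented simplices, with repetitions allowed. Then, for some smooth triangulation of $X$, the map $f$ is homotopic to a simplicial map that sends $R$ of the $n$-simplices isomorphically onto $\sigma_1,\dots,\sigma_R$ and sends all the others into $B=Y^{(n-1)}$.*

*Proof.* Choose disjoint closed $n$-simplices $\tau_1,\dots,\tau_R$ in a fine smooth triangulation of $X$. By homotopy extension, we may assume that $f$ maps $\tau_j$ to $\sigma_j$ by an orientation-preserving simplicial isomorphism. Put $X_0=X\setminus\bigcup_j\operatorname{int}\tau_j$. Since $n\ge3$, we have $\pi_1X_0=\pi_1X$ and $\pi_1B=\pi_1Y$.

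The pair $(Y,B)$ is $(n-1)$-connected. So the only obstruction to deforming $f|_{X_0}$ into $B$ relative to $\partial X_0$ lies in
$$H^n(X_0,\partial X_0;\pi_n(Y,B)),$$
with local coefficients. By Poincaré–Lefschetz duality, this is the group of coinvariants of $\pi_n(Y,B)$ under $\pi_1X_0$. Since $\pi_1X_0\to\pi_1B$ is onto, the relative Hurewicz theorem identifies it with $H_n(Y,B;\mathbb Z)$. Under this identification the obstruction is
$$f_*[X_0,\partial X_0]=f_*[X]-\sum_j[\sigma_j]=0.$$
Deform $f|_{X_0}$ into $B$, and apply the relative simplicial approximation theorem [Ze], leaving $\partial X_0$ unchanged. ∎

A real $k$-cocycle on a simplex is given by integrating a unique $k$-form that is constant in affine coordinates. A simplicial cocycle therefore defines a piecewise constant form, compatible along faces and natural under simplicial maps. On a smoothly triangulated manifold, this *Whitney form* is weakly closed and represents the class of the cocycle [Wh, Ch. IV].

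**Lemma 2.3.** *Give each $n$-simplex $\tau$ of a smooth triangulation of $X$ a constant metric $g_\tau$, with no compatibility required. Let $\omega_i$ be finitely many closed Whitney forms. Then there are a smooth metric and smooth closed forms in the same classes such that the volume changes, and the norms $\|\omega_i\|_{p_i}$ increase, by arbitrarily little.*

*Proof.* Extend each $g_\tau$ to a smooth metric near $\tau$. Choose smooth functions $0\le\chi_\tau\le1$, equal to $1$ on $\tau$ and supported in its $\delta$-neighbourhood. The smooth metrics $g_\delta=\sum_\tau\chi_\tau g_\tau$ are uniformly bounded and dominate $g_\tau$ on $\tau$. In particular, no pointwise comass increases. At each interior point of $\tau$ we have $g_\delta=g_\tau$ for small $\delta$. Dominated convergence now controls the volume and the norms with $p_i<\infty$. Fix a small $\delta$.

Embed $X$ in a Euclidean space, with tubular retraction $r$. For small vectors $y$, the maps $\psi_y(x)=r(x+y)$ are diffeomorphisms of $X$ isotopic to the identity, and they tend to the identity in $C^1$. Average $\psi_y^*\omega_i$ against a smooth probability density supported near $y=0$. The result is the restriction to $X$ of a mollification of $r^*\omega_i$, so it is smooth. It is closed and cohomologous to $\omega_i$. By Minkowski's inequality, its $L^{p_i}$ norm is at most $(1+o(1))\|\omega_i\|_{p_i}$, also when $p_i=\infty$. ∎

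*Proof of Theorem 2.1.*

**Step 1: rational data.** Given $I=\prod x_i^{e_i}\in\mathcal M$, partition the $n$ coordinates into blocks, with $e_i$ blocks of size $k_i$ for each $i$. Let $\varphi_i$ be the sum of the coordinate forms of its $e_i$ blocks. Then $I(\varphi)\ne0$. Every other monomial in $\mathcal M$ has some exponent larger than the corresponding $e_i$, so it vanishes on $\varphi$. A coordinate reflection reverses the sign of $I(\varphi)$, and a rational rescaling makes all comasses at most $1$.

By adding small atoms at these tuples, we can make any small change in the integrals in (4). Rational changes require only rational masses.

Perturb the classes $\alpha_i$, the support points of $\mu$ and their masses to rational ones, and then restore (4) in this way. The mass changes, and the bounds on the norms increase, by arbitrarily little. From now on all data are rational.

**Step 2: a classifying space.** For each support point $\varphi^s$ of $\mu$, of mass $\mu_s$, take a flat torus $T_s=\mathbb R^n/\mathbb Z^n$ carrying the constant forms $\varphi_i^s$. Let $M=\bigsqcup_sT_s$.

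Choose $D$ so that all the degree-one classes on $X$ and $M$ under consideration have periods in $D^{-1}\mathbb Z$. Put $G_i=D^{-1}\mathbb Z$ if $k_i=1$, and $G_i=\mathbb Q$ otherwise. Let $Y$ be a simplicial complex homotopy equivalent to $\prod_iK(G_i,k_i)$, with fundamental classes $\iota_i$.

The ring $H^*(Y;\mathbb Q)$ is free graded-commutative on the $\iota_i$. The group $H_n(Y;\mathbb Z)$ is torsion-free, because the reduced integral homology of $K(\mathbb Q,k)$ is a rational vector space and the homology of a torus is free.

The constant forms classify a map $M\to Y$. After simplicial approximation and passage to a mapping cylinder, we may assume that $M$, with an affine triangulation, is a subcomplex of $Y$.

Choose real simplicial cocycles representing the $\iota_i$ whose Whitney forms restrict to $\varphi_i^s$ on $T_s$. This is possible because, for any representative, the discrepancy on $M$ is a coboundary, and a primitive can be extended by zero. Call the resulting Whitney forms $\Phi_i$.

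For an integer $N\ge0$, let $f_N:X\to Y$ classify $(N^{w_i}\alpha_i)$, with the convention $0^0=1$. Let $z=\sum_s\mu_sT_s$, a rational simplicial cycle. Evaluating all monomials and using (4) gives
$$f_{N*}[X]=f_{0*}[X]+N^\ell[z]\quad\text{in }H_n(Y;\mathbb Q). \tag{5}$$

**Step 3: the fundamental group.** Degree-one variables have weight zero, so all the $f_N$ have the same image $\Pi$ in the free abelian group $\pi_1Y$. Let $\pi:Y'\to Y$ be the corresponding cover. Its deck group $\Delta$ is finitely generated and abelian. The lifts $f_N':X\to Y'$ are surjective on $\pi_1$.

We have $Y'\simeq K(\Pi,1)\times\prod_{k_i\ge2}K(\mathbb Q,k_i)$. Hence $H_n(Y';\mathbb Z)$ is torsion-free, and $\pi_*$ is injective on rational homology.

By (5) with $N=1$, the class $[z]$ lies in the image of $\pi_*$. Choose a rational cycle representing its preimage. Its projection differs from $z$ by a boundary. Adding the boundary of a lifted chain gives a finite rational cycle $y$ in $Y'$ with $\pi_\#y=z$.

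Also fix an integral cycle $y^0$ representing $f'_{0*}[X]$. Let $\Sigma$ be the finite set of $n$-simplices of $Y$ lying under $y$ or $y^0$. It contains all the $n$-simplices of $M$.

For $\sigma\in\Sigma$, the coefficients of $y$ on the lifts of $\sigma$ form a finitely supported function $y_\sigma$ on $\Delta$. Its sum is the coefficient $z_\sigma$ of $z$. Let $m_F$ be the uniform probability measure on a finite set $F\subset\Delta$. Along a Følner sequence, for example large boxes times the torsion subgroup,
$$\|m_F*y_\sigma-z_\sigma m_F\|_{\ell^1}\le\sum_{\gamma\in\Delta}|y_\sigma(\gamma)|\,\|\gamma m_F-m_F\|_{\ell^1}\longrightarrow0 .$$
Given $\delta>0$, replace $y$ by the average of its translates over a suitable $F$. It still projects to $z$ and lies over $\Sigma$, and now
$$|z_\sigma|\le\|y_\sigma\|_{\ell^1}\le|z_\sigma|+\delta\qquad(\sigma\in\Sigma).$$

Let $N$ be a large multiple of the denominators of $y$. By (5), the injectivity of $\pi_*$ and the absence of torsion, the integral cycle $y^0+N^\ell y$ represents $f'_{N*}[X]$. Write it as a sum of oriented simplices, and let $\nu_\sigma$ be the number of terms lying over $\sigma$. For large $N$,
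$$\big|N^{-\ell}\nu_\sigma-|z_\sigma|\big|\le2\delta\qquad(\sigma\in\Sigma). \tag{6}$$

**Step 4: the metric.** Apply Lemma 2.2 to $f_N'$ and compose with $\pi$. This gives a simplicial map $f:X\to Y$ homotopic to $f_N$. Exactly $\nu_\sigma$ of the $n$-simplices of $X$ map isomorphically onto each $\sigma\in\Sigma$, and all the others are collapsed. The Whitney forms $\omega_i=f^*\Phi_i$ represent $N^{w_i}\alpha_i$.

Fix a constant metric on each $\sigma\in\Sigma$, independently of $\delta$ and $N$. If $\sigma\subset M$, use the flat metric of $M$. Otherwise use any metric in which all the $\Phi_i$ have comass at most $1$. Pull these metrics back to the uncollapsed simplices of $X$.

On a collapsed simplex, choose a nonzero vector $e\in\ker df$. All the $\omega_i$ are pulled back from the quotient by $\mathbb Re$. Give a complement of $\mathbb Re$ a metric so large that all comasses are at most $1$. Declare $e$ orthogonal to this complement and very short. Shortening $e$ does not affect the comasses, so we may assume that the collapsed simplices have total volume at most $1$.

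We have $|z_\sigma|=\mu_s$ for $\sigma\subset T_s$, and $z_\sigma=0$ for $\sigma\not\subset M$. So by (6), as $\delta\to0$ and $N\to\infty$,
$$N^{-\ell}\operatorname{vol}(X)\to|\mu|,\qquad N^{-\ell}\int_X\|\omega_i\|^p\,d\!\operatorname{vol}\to\int\|\varphi_i\|^p\,d\mu\quad(p<\infty).$$
Also $\|\omega_i\|_\infty\le\max(1,\|\varphi_i\|_\infty)$. Lemma 2.3 completes the proof. ∎

## 3. Proof of formula (3)

By Poincaré duality, we can choose integral bases that identify $H^k(X;\mathbb R)$ and $H^{n-k}(X;\mathbb R)$ with $\mathbb R^b$ and turn the cup product into the dot product. In the dual bases, both integral homology lattices are $\mathbb Z^b$.

**Upper bound.** The ratio in (3) is scale invariant, so assume $\operatorname{vol}(g)=1$. Let $0<s<s_k^p(g)$ and $0<s'<s_{n-k}^q(g)$.

A norm on $\mathbb R^b$ can be approximated, within any factor, by the maximum of finitely many functionals from the open dual unit ball. Hence there are finitely many closed $k$-forms $\omega_i$ and closed $(n-k)$-forms $\eta_j$, with $\|\omega_i\|_p\le1$ and $\|\eta_j\|_q\le1$, such that the families $a_i=[\omega_i]/s$ and $c_j=[\eta_j]/s'$ are admissible. They satisfy
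$$\int_X\langle\omega_i,*^{-1}\eta_j\rangle\,d\!\operatorname{vol}=ss'\,a_i\cdot c_j .$$

Consider the continuous map on $X$ whose components are these integrands, together with $\|\omega_i\|^p$ if $p<\infty$ and $\|\eta_j\|^q$ if $q<\infty$. Its mean lies in the convex hull of its compact image. So some finitely supported probability measure on $X$ gives the same mean. Choosing orthonormal frames at its atoms yields (2) with $t=ss'$. Thus $ss'\le\Gamma$.

**Lower bound.** Take data satisfying (2). Use variables $x_i$ of degree $k$ and weight $0$ for the classes $a_i$, and variables $x'_j$ of degree $n-k\ge2$ and weight $1$ for the classes $c_j$. Since $k<n/2$, every monomial of degree $n$ either involves only the $x_i$ or has the form $x_ix'_j$. So we may take $\ell=1$.

Let $R$ be a reflection of $\mathbb R^n$. For each sample point, of probability $\lambda$, put mass $\lambda/(2t)$ on each of the two tuples
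$$(u_i,\,*v_j)_{i,j}\qquad\text{and}\qquad(R^*u_i,\,-R^*(*v_j))_{i,j}. \tag{7}$$
The resulting measure has mass $1/t$. Monomials in the $x_i$ alone have opposite values on the two tuples, so they integrate to zero. The monomial $x_ix'_j$ integrates to $a_i\cdot c_j$. Thus (4) holds.

Apply Theorem 2.1. Since $\max_i|a_i\cdot h|$ is a norm, sufficiently close approximations $a_i'$ satisfy $\max_i|a_i'\cdot h|\ge1-\varepsilon$ for all nonzero $h\in\mathbb Z^b$. The same holds for the $c_j'$. We obtain a metric with
$$s_k^p\ge\frac{1-\varepsilon}{1+\varepsilon},\qquad s_{n-k}^q\ge N\,\frac{1-\varepsilon}{1+\varepsilon},\qquad\operatorname{vol}\le(1+\varepsilon)\frac Nt .$$
Letting $\varepsilon\to0$ and taking the supremum over $t$ proves (3). ∎

**Remark 3.1.** In (2) we may pass to minimal admissible subfamilies. These have at most $2^b-1$ members, by the following version of Minkowski's parity argument.

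Start with the open polytope $\{x:|a_i\cdot x|<t_i\text{ for all }i\}$, where all $t_i=1$. Increase the $t_i$ one at a time, as far as possible without admitting a nonzero lattice point. By minimality, each increase stops at a finite value. We obtain lattice points $h_i$ with $|a_i\cdot h_i|=t_i$ and $|a_j\cdot h_i|<t_j$ for $j\ne i$. The points $h_i/2$ and $(h_i+h_j)/2$, for $i\neq j$, are nonzero and lie in the final open polytope. So the $h_i$ are distinct and nonzero modulo $2$.

There are then at most $4^b-1$ expectations in (2). By Carathéodory's theorem, $4^b$ sample points suffice.

## 4. Comparison with the Bergé–Martinet constant

### 4.1. The lower bound

This subsection applies to every $1\le k\le n-1$. Let $L=T\mathbb Z^b$ be dual-critical. Choose finitely many unit vectors $e_i\in\mathbb R^b$ with $\max_i|e_i\cdot x|\ge(1-\varepsilon)|x|$ for all $x$. The families
$$a_i=\frac{T^{\mathsf T}e_i}{(1-\varepsilon)\lambda_1(L)},\qquad c_j=\frac{T^{-1}e_j}{(1-\varepsilon)\lambda_1(L^*)}$$
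are admissible, and $e_i\cdot e_j=(1-\varepsilon)^2\gamma'_b\,a_i\cdot c_j$.

By the definition of $K_d$ and the separation theorem, the matrix $(e_i\cdot e_j)/K_d$ is a finite convex combination of matrices $(\xi_i\cdot\zeta_j)$, where $\xi_i,\zeta_j$ are unit vectors in $\mathbb R^d$. Regard these as random vectors.

Let $J$ map $\mathbb R^d$ linearly onto a space of extremal forms, with $|J\xi|=\sqrt W|\xi|$. Then $\|J\xi\|=|\xi|$. The random forms $u_i=J\xi_i$ and $v_j=J\zeta_j$ satisfy (2) with $t=(1-\varepsilon)^2W\gamma'_b/K_d$. If $b\le d$, we can instead take $\xi_i=\zeta_i=e_i$. Hence
$$\Gamma\ge W\gamma'_b/K_d,\qquad\text{and}\qquad\Gamma\ge W\gamma'_b\ \text{ if }b\le d. \tag{8}$$

### 4.2. The Hodge-theoretic upper bound

This is the argument of [He, BK1, BK2]. Let
$$\mathbf m(\theta)=\max_{\|\varphi\|\le1}\langle\varphi,\theta\rangle$$
be the norm dual to the comass. By Cauchy–Schwarz, $\mathbf m(\theta)\le\sqrt W|\theta|$, and equality implies that $\theta$ is extremal.

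Suppose $\operatorname{vol}(g)=1$. Let $L$ be the lattice of integral harmonic $k$-forms, with the usual $L^2$ inner product. Integral $k$-dimensional homology classes act on closed forms by $\omega\mapsto\int\langle\omega,\theta\rangle$ with $\theta\in L^*$. Integral $(n-k)$-dimensional classes act by $\eta\mapsto\int\theta\wedge\eta$ with $\theta\in L$. Let $p',q'<2$ be the conjugate exponents. Hölder's inequality gives
$$
\begin{aligned}
s_k^p&\le\min_{\theta\in L^*\setminus0}\|\mathbf m(\theta)\|_{p'}\le\sqrt W\,\lambda_1(L^*),\\
s_{n-k}^q&\le\min_{\theta\in L\setminus0}\|\mathbf m(\theta)\|_{q'}\le\sqrt W\,\lambda_1(L).
\end{aligned} \tag{9}
$$
These inequalities hold for every $k$. For $k<n/2$, formula (3) now gives $\Gamma\le W\gamma'_b$.

### 4.3. Strict inequality

We adapt the equality analysis of [BK2] to degenerating sequences of metrics. We use the following theorem of Bergé and Martinet [BM, 3.10], also stated in [BK2, §10]:

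> If $L$ is dual-critical, a quadratic form that vanishes on all minimal vectors of $L$ and of $L^*$ is zero.

Suppose $\Gamma=W\gamma'_b$. By (3), there are unit-volume metrics $g_\nu$ with $s_k^ps_{n-k}^q\to W\gamma'_b$. Identify their spaces of harmonic $k$-forms isometrically with $\mathbb R^b$, and call the integral lattices $L_\nu$. Then $\lambda_1(L_\nu)\lambda_1(L_\nu^*)\to\gamma'_b$, and in each line of (9) the ratio of the outer terms tends to $1$.

The lattices $L_\nu/\lambda_1(L_\nu)$ and their duals have minima bounded below. By Mahler's compactness theorem, a subsequence converges to a lattice $L$, which is dual-critical. Let $S$ be the finite set of unit vectors parallel to minimal vectors of $L$ or $L^*$.

Evaluate harmonic forms at a random point of $(X,g_\nu)$, using a measurable orthonormal frame. This defines a random linear map $A_\nu:\mathbb R^b\to\Lambda^k$ with
$$\mathbb E|A_\nu e|^2=|e|^2\qquad(e\in\mathbb R^b). \tag{10}$$

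Put $r=\max(p',q')<2$. Each $e\in S$ is a limit of directions of asymptotically minimal vectors of $L_\nu$ or of $L_\nu^*$. So (9) and (10) imply
$$\|\mathbf m(A_\nu e)\|_r\to\sqrt W\qquad(e\in S).$$

By (10), a subsequence of $A_\nu$ converges in law to a random linear map $A$ with $\mathbb E|Ae|^2\le|e|^2$. Since $r<2$, the variables $\mathbf m(A_\nu e)^r$ are uniformly integrable. Thus, for $e\in S$,
$$\sqrt W=\|\mathbf m(Ae)\|_r\le\sqrt W\,(\mathbb E|Ae|^r)^{1/r}\le\sqrt W\,(\mathbb E|Ae|^2)^{1/2}\le\sqrt W .$$
Equality holds throughout. So almost surely, for every $e\in S$, the form $Ae$ is extremal and $|Ae|=1$. Fix one such value of $A$.

The quadratic form $|Ae|^2-|e|^2$ vanishes on $S$, so it vanishes identically. Hence $A$ is injective and $b\le\binom nk$. For $k=1$ this says $b\le n$.

Now let $k=2$ and let $n$ be even. Regard 2-forms as skew matrices. Their normal form shows that $\theta$ is extremal exactly when $\theta^{\mathsf T}\theta=\frac2n|\theta|^2\,\mathrm{Id}$. Each entry of
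$$(Ae)^{\mathsf T}(Ae)-\tfrac2n|e|^2\,\mathrm{Id}$$
is a quadratic form in $e$ that vanishes on $S$, and hence everywhere. So the whole image of $A$ is extremal, and $b\le d$.

Finally, after scaling, an orthonormal basis of a space of extremal 2-forms is the same thing as a family of anticommuting orthogonal complex structures. The Hurwitz–Radon theorem therefore gives $d=\rho(n)-1$. This proves Theorem B. ∎

## 5. An explicit gap for $(n,b)=(3,4)$

Put $\kappa_1=0.991$ and $\kappa_{3/2}=\kappa_1^{1/3}$.

**Lemma 5.1.** *Let $P$ be a random positive semidefinite quadratic form of rank at most $3$ on $\mathbb R^4$, and suppose that $Q=\mathbb EP$ is positive definite. For $r\in\{1,3/2\}$, put $m_r=\min_{v\in\mathbb Z^4\setminus0}\|P(v)^{1/2}\|_r$. Then*
$$m_r^2\le\sqrt2\,\kappa_r^{1/2}(\det Q)^{1/4}.$$

*Proof.* We use three classical facts; see [Ma] and [Sc, Ch. 3].

- Among positive definite forms $Q'$ with $Q'(v)\ge1$ on $\mathbb Z^4\setminus0$, the functional $\operatorname{tr}(Q^{-1}Q')$ is minimized at a perfect form $Q_0$ of minimum $1$ (Voronoi).
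- Such a form has type $A_4$, with determinant $5/16$, or type $D_4$, with determinant $1/4$ (Korkine–Zolotarev).
- The 24 minimal vectors of $D_4$ form a spherical 5-design.

Let $\mathsf A,\mathsf G,\mathsf H$ be the arithmetic, geometric and harmonic means of the eigenvalues of $Q$ relative to $Q_0$. Let $\lambda=\min_{\mathbb Z^4\setminus0}Q$. Comparing $Q_0$ with $Q/\lambda$ gives $\operatorname{tr}(Q^{-1}Q_0)\le4/\lambda$. Hence
$$m_r^2\le\lambda\le\mathsf H\le\mathsf G .$$
In type $A_4$ we have $\mathsf G=(16/5)^{1/4}(\det Q)^{1/4}<1.34\,(\det Q)^{1/4}$, and we are done.

In type $D_4$, use $Q_0$ as the Euclidean structure. Let $\operatorname{av}$ denote the average over its 12 pairs of minimal vectors. Consider a value of $P$, normalized so that $\operatorname{tr}P=4$. The design property and the rank bound give
$$\operatorname{av}P(v)=1,\qquad\operatorname{av}P(v)^2=\frac{(\operatorname{tr}P)^2+2\operatorname{tr}(P^2)}{24}\ge\frac{10}9 .$$
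Put $y_v=\sqrt{P(v)}-1$ and $s=(\sum y_v^2)^{1/2}$, summing over the 12 pairs. Then
$$\tfrac43\le\sum(P(v)-1)^2=\sum y_v^2(2+y_v)^2\le s^2(2+s)^2,$$
so $s>0.467$. Since $\operatorname{av}(2y_v+y_v^2)=0$, we get
$$\operatorname{av}\sqrt{P(v)}=1-s^2/24<\kappa_1 .$$

By homogeneity, and by interpolation between the exponents $1$ and $2$, every value of $P$ satisfies
$$(\operatorname{av}P(v)^{r/2})^{1/r}\le\kappa_r(\operatorname{av}P(v))^{1/2}.$$
Raise this to the power $r$, take expectations and apply Jensen's inequality. The result is $m_r^2\le\kappa_r^2\operatorname{av}Q(v)=\kappa_r^2\mathsf A$.

Maclaurin's inequality for the reciprocals of the eigenvalues gives $\mathsf A\mathsf H^3\le\mathsf G^4$. Therefore
$$m_r^8\le\kappa_r^2\mathsf A\mathsf H^3\le\kappa_r^2\mathsf G^4=4\kappa_r^2\det Q .\qquad∎$$

On a unit-volume 3-manifold with $b_1=4$, the quadratic forms $P_x(\theta)=|\theta(x)|^2$ on the space of harmonic 1-forms have rank at most $3$. Apply the lemma to $L$ with $r=1$, and to $L^*$ with $r=3/2$. The two determinants have product $1$. By (9) and (3),
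$$\beta(3,4)\le\sqrt2\,(\kappa_1\kappa_{3/2})^{1/4}=\sqrt2\,(0.991)^{1/3}<1.41 .$$
The stable constant is no larger, and $\gamma'_4=\sqrt2$ by [BM]. This completes the proof of Theorem A. ∎

## 6. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* Let $\mathcal C\subset\mathbb R^{\mathcal M}$ be the convex hull of the vectors $(I(\varphi))_I$, taken over tuples with all $\|\varphi_i\|\le1$. It is compact. It is symmetric, by reflection, and it has nonempty interior, by Step 1 of §2. By duality, the maximum $V$ in the theorem is the norm of $(I(\alpha))_I$ for the norm with unit ball $\mathcal C$.

Integrating $P(\omega_1,\dots,\omega_m)$, for representatives $\omega_i$ of comass at most $1$, shows that every metric in question has volume at least $V$.

Conversely, let $V'>V$. Then $(I(\alpha))_I\in V'\mathcal C$. So there is a finitely supported measure $\mu$ of mass $V'$, carried by tuples of comass at most $1$, with $\int I\,d\mu=I(\alpha)$ for all $I$. Apply Theorem 2.1 with $w_i=k_i$, $\ell=n$ and $p_i=\infty$. Multiply all lengths in the resulting metric by $(1+\varepsilon)/N$. The forms $N^{-k_i}\omega_i\in\alpha_i$ then have comass at most $1$, and the volume is at most $(1+\varepsilon)^{n+1}V'$. ∎

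*Proof of Corollary D.* For part 1, let $\alpha$ generate the integral lattice in $H^k(X;\mathbb R)$. Then $\langle\alpha^2,[X]\rangle=\pm1$, and $\operatorname{stsys}_k$ is the reciprocal of the infimal comass of a representative of $\alpha$. Theorem C with $m=1$ gives the formula. For $k=4$, the maximum is at most $W_{8,4}=14$. It is attained by the Cayley form, which is self-dual and has comass $1$ and squared Euclidean norm $14$ [BKSW, HK].

Now let $X=\#_m(S^2\times S^2)$. Write $H^2(X;\mathbb R)=\mathbb R^m\oplus\mathbb R^m$, where both summands are isotropic and are paired by the dot product. Take data (2) for $\Gamma^{\infty,\infty}_{4,2}(m)$. Use the classes $(a_i,0)$ and $(0,c_j)$, all of weight $1$, so that $\ell=2$.

For the measure defined by (7), the monomials $x_ix_{i'}$ and $x'_jx'_{j'}$ integrate to zero, and $x_ix'_j$ integrates to $a_i\cdot c_j$. So (4) holds. Every nonzero integral homology class pairs with one of the chosen classes to give absolute value at least $1$. As in §3, Theorem 2.1 gives metrics with
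$$\operatorname{stsys}_2\ge N\,\frac{1-\varepsilon}{1+\varepsilon},\qquad\operatorname{vol}\le(1+\varepsilon)\frac{N^2}t .$$
Hence $\operatorname{SR}(X)\ge\Gamma^{\infty,\infty}_{4,2}(m)$. We have $W_{4,2}=2$, and the self-dual forms are a 3-dimensional space of extremal forms. So (8) proves part 3, and it also gives $\operatorname{SR}(S^2\times S^2)\ge2$.

For the reverse inequality, take a unit-volume metric on $S^2\times S^2$. Let $\theta_1,\theta_2$ be the harmonic representatives of the standard basis. The Hodge star is an involution that preserves the intersection form, so it permutes the two isotropic lines. Since $\int\theta_1\wedge*\theta_1>0$, we must have $*\theta_1=c\,\theta_2$ and $*\theta_2=c^{-1}\theta_1$ for some $c>0$.

The squared $L^2$ norms of $\theta_1$ and $\theta_2$ are therefore $c$ and $c^{-1}$, so $\lambda_1(L)\le1$. By unimodularity, the Hodge star maps $L$ isometrically onto $L^*$. Now (9) gives $\operatorname{stsys}_2^2\le2$, which proves part 2. ∎
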